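\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\Oinf}{\mathcal O_\infty}
\newcommand{\dimnuc}{\mathrm{dim}_{\mathrm{nuc}}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\seq}{(\infty)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Nuclear dimension of $\Oinf$-stable maps]{The nuclear dimension of $\Oinf$-stable maps without classification}
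\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bosa, Gabe, Sims and White proved that the nuclear dimension of a nuclear $\Oinf$-stable $^*$-homomorphism out of a separable exact $C^*$-algebra is at most one, and that the same bound holds for the decomposition rank when all quotients of the domain are quasidiagonal. We give a short proof of both statements, using Kadison transitivity, a Hahn--Banach argument and an explicit path of rotation matrices.
\end{abstract}

\maketitle

\section*{Introduction}

The nuclear dimension of Winter and Zacharias \cite{WZ}, like the decomposition rank of Kirchberg and Winter \cite{KW} before it, extends covering dimension to $C^*$-algebras. It counts the order zero maps, or colours, needed in a completely positive approximation of the identity. Tensoring with a sufficiently non-commutative algebra can lower this count drastically, and the Cuntz algebra $\Oinf$ is a basic example.

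For Kirchberg algebras satisfying the UCT, the first bound was found in \cite{WZ} and the optimal value $1$ in \cite{RSS}. Without the UCT, the bound $3$ of \cite{MS,BEMSW} was lowered to $1$ in \cite{BBSTWW}. Szab\'o \cite{Sz} obtained the bound $3$ with no simplicity assumption, and Bosa, Gabe, Sims and White completed the picture.

\begin{introtheorem}[{\cite[Theorem~A and part of Theorem~B]{BGSW}}]\label{ThmA}
If $A$ is a non-zero separable nuclear $C^*$-algebra with $A\cong A\otimes\Oinf$, then $\dimnuc A=1$. Moreover, $\dr A=1$ if all quotients of $A$ are quasidiagonal, and $\dr A=\infty$ otherwise.
\end{introtheorem}

They derive this from a theorem about maps, which is the main result of their paper. Their approximations have since been used to study extensions and graph algebras \cite{Ev,EFS}.

\begin{introtheorem}[{\cite[Theorem~C]{BGSW}}]\label{ThmB}
Suppose that $\theta\colon A\to B$ is a nuclear $\Oinf$-stable $^*$-homomorphism from a separable exact $C^*$-algebra to an arbitrary $C^*$-algebra. Then $\dimnuc\theta\leq1$. When all quotients of $A$ are quasidiagonal, one also has $\dr\theta\leq 1$.
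\end{introtheorem}

The purpose of this paper is to prove Theorem~\ref{ThmB}, and hence Theorem~\ref{ThmA}, by a short direct argument.

The proof in \cite{BGSW} goes through classification. It approximates the ideal lattice of $A$ by finite sublattices, and uses quasidiagonality of cones \cite{Voi} to build an $\mathcal O_2$-stable map on $C_0((0,1])\otimes A$ with prescribed behaviour on every ideal. It then applies Gabe's uniqueness theorem for $\mathcal O_2$-stable maps \cite{GabeO2}. A second route to the nuclear dimension bound in Theorem~\ref{ThmA} is the recent preprint \cite{OAI}, whose much more general conclusion is that $\dimnuc(A\otimes\mathcal Z)\leq1$ for all separable nuclear $A$. That argument uses convex order zero approximations, trace estimates localised to ideals, comparison in a relative commutant, and a unitary equivalence theorem from \cite{BBSTWW}. We need none of the ingredients just listed.

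\subsection*{Discussion of methods}

Consider a unital map $\theta$, and let $C$ be the commutant of $\theta(A)$ in the sequence algebra of $B$. Informally, call a positive contraction $e\in C$ \emph{one-coloured} if $a\mapsto\theta(a)e$ has finite dimensional approximations with order zero upward maps. We want to write $1_C$, approximately, as a sum of two one-coloured elements. The simplification comes from using only models of the form $\theta(\cdot)e$. Such a model automatically sends each ideal of $A$ into the ideal generated by its image under $\theta$. Moreover, comparing two such models only requires comparing two positive elements of $C$. There are three steps.

In Section~\ref{S2} we work in one irreducible representation of $A$. We lift an almost central finite rank operator to an almost central element of $A\otimes\cK$ which is approximately one-coloured; we call it a \emph{patch}. This is a matrix form of the excision of pure states of Akemann, Anderson and Pedersen \cite{AAP}. Almost central compact operators are put to related uses in \cite[Section~7]{WZ} and \cite{ES}.

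In Section~\ref{S3} we show that finitely many patches suffice to cover $\theta$. Placing them orthogonally gives a one-coloured $e\in C$ and an isometry $v\in C$ with $ev=v$. Nuclearity and exactness are needed only here. The separation argument is adapted from Kirchberg and R\o rdam \cite[Proposition~4.2]{KR} and from Gabe's versions for exact domains (\cite[Theorem~2.5]{GabeLift}, \cite[Theorem~3.3]{GabeO2}). Both earlier proofs also depend on this technique. We prove the form we need in full.

Finally, take isometries $s_0,\dots,s_N\in C$ with orthogonal ranges, and consider
\[
x=\sum_{k=0}^N\tfrac kN s_kes_k^*\qquad\text{and}\qquad h=\sum_{k=0}^N\tfrac kN s_ks_k^*.
\]
The element $x$ is one-coloured. For each of $x$, $h$ and $1-h$, and for each $k$, the $\frac kN$-eigenspace contains the range of an isometry. In Section~\ref{S4} we show, by rotations in the spirit of Berg's technique \cite{Berg}, that this alone allows $x$ to be conjugated to within $2/N$ of both $h$ and $1-h$. Splitting the unit as $h+(1-h)$ is a device taken from \cite{MS,BEMSW,BBSTWW,BGSW}; the rotations take the place of the uniqueness theorems used there.

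The proof is assembled in Section~\ref{S5}. For decomposition rank, one simply chooses the finite rank operators in the first step to be projections.

\section{Preliminaries and reduction to the unital case}\label{S1}

We first fix notation and state the results we quote. Tensor products are minimal, ideals are closed and two-sided, and cpc stands for completely positive and contractive. A cpc map has \emph{order zero} if it preserves orthogonality of positive elements. We write $\cK$ for the compact operators on the Hilbert space $\ell^2$ with basis $\delta_0,\delta_1,\dots$, and $e_{ij}$ for matrix units. As in \cite{BGSW}, $B_{\seq}$ denotes the sequence algebra $\ell^\infty(B)/c_0(B)$, which contains $B$ as the constant sequences.

\begin{definition}[\cite{KW,WZ,TW}]
A $^*$-homomorphism $\theta\colon A\to B$ satisfies $\dimnuc\theta\leq n$ if it is a point-norm limit of compositions
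\[
A\xrightarrow{\ \psi\ }F^{(0)}\oplus\dots\oplus F^{(n)}\xrightarrow{\ \eta\ }B,
\]
where each $F^{(i)}$ is a finite dimensional $C^*$-algebra, $\psi$ is cpc, and each $\eta|_{F^{(i)}}$ is cpc order zero. It satisfies $\dr\theta\leq n$ if one can also arrange that $\|\eta\|\leq1$. The invariants of an algebra are those of its identity map.
\end{definition}

\begin{definition}[{\cite[Definition~3.16]{GabeO2}}]
For separable $A$, a $^*$-homomorphism $\theta\colon A\to B$ is \emph{$\Oinf$-stable} if there is a unital copy of $\Oinf$ in $(B_{\seq}\cap\theta(A)')/\Ann\theta(A)$. Here $\Ann\theta(A)$ is the two-sided annihilator of $\theta(A)$ in $B_{\seq}$. The unit of the quotient is represented by $(\theta(a_n))_n$, for any approximate unit $(a_n)_n$ of $A$.
\end{definition}

We use Kadison's transitivity theorem \cite[Theorem~2.7.5]{Ped}, and the existence of quasicentral approximate units in the convex hull of any approximate unit of an ideal \cite[Theorem~3.12.14]{Ped}. We also use four other standard facts, none of which involves $\Oinf$.
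\begin{enumerate}
\item[(S1)] A cpc order zero map from a finite dimensional $C^*$-algebra into $B_{\seq}$ lifts to a sequence of cpc order zero maps into $B$ (\cite{Lor}; see \cite[Proposition~1.2.4]{Win}). Consequently, composing a $^*$-homomorphism with the inclusion $B\subseteq B_{\seq}$ changes neither $\dimnuc$ nor $\dr$ \cite[Proposition~2.5]{TW}.
\item[(S2)] If $\theta\colon A\to B$ is a nuclear $^*$-homomorphism and $\sigma$ is a representation of $B$, then $a\otimes y\mapsto\sigma(\theta(a))y$ defines a representation of $A\otimes\sigma(B)'$ \cite[Lemma~3.6.10]{BO}.
\item[(S3)] If $A$ is exact and $R$ is any $C^*$-algebra, then each ideal of $A\otimes R$ is the closed span of the elementary tensors it contains \cite[Corollary~9.4.6]{BO}.
\item[(S4)] Let $L$ be a separable Hilbert space, and let $1_L\in A\subseteq\cB(L)$ be a separable quasidiagonal $C^*$-algebra containing no non-zero compact operator. Then there are finite rank projections $p_n\to1$ strongly with $\|[p_n,a]\|\to0$ for all $a\in A$ \cite[Theorem~7.2.5]{BO}.
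\end{enumerate}

The next lemma disposes of annihilators and of non-unital algebras.

\begin{lemma}\label{l:reduction}
It suffices to prove Theorem~\ref{ThmB} under the following extra assumption:
\begin{enumerate}
\item[$(\ast)$] $A$, $B$ and $\theta$ are unital, and $B\cap\theta(A)'$ contains isometries $s_0,s_1,\dots$ with pairwise orthogonal ranges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\neq0$ be as in Theorem~\ref{ThmB}, and let $B_0$ be the hereditary subalgebra of $B_{\seq}$ generated by $\theta(A)$. Elements of $B_{\seq}\cap\theta(A)'$ act as multipliers of $B_0$, and those of $\Ann\theta(A)$ act as zero. So $\cM(B_0)\cap\theta(A)'$ contains a unital copy of $\Oinf$.

The corestriction $\theta\colon A\to B_0$ is nuclear. Indeed, it is the point-norm limit of the compositions of $\theta$ with the cpc maps $\theta(a_n)(\cdot)\theta(a_n)\colon B\to B_0$, where $(a_n)_n$ is an approximate unit of $A$. Let $\tilde A$ be the minimal unitisation of $A$. It is separable and exact, and the unital extension $\tilde\theta\colon\tilde A\to\cM(B_0)$ is nuclear (see \cite[Section~2.2]{BO}) and satisfies $(\ast)$. Each quotient of $\tilde A$ is a quotient of $A$ or the unitisation of one, so the quasidiagonality hypothesis also passes to $\tilde A$.

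Suppose that $\tilde A\xrightarrow{\psi}F\xrightarrow{\eta}\cM(B_0)$ approximates $\tilde\theta$ within $\epsilon$ on a finite set $\cF\subseteq A$, with $F$ finite dimensional. A quasicentral approximate unit of $B_0$ provides a positive contraction $u\in(B_0)_{\seq}$ which commutes with $\eta(F)$ and acts as a unit on $\theta(\cF)$. Define
\[
\eta'\coloneqq u\eta(\cdot)u\colon F\to(B_0)_{\seq}\subseteq(B_{\seq})_{\seq}.
\]
Then $\|\eta'\|\leq\|\eta\|$, the map $\eta'$ is cpc order zero on every summand on which $\eta$ is, and $\eta'\circ\psi$ approximates $\theta$ within $\epsilon$ on $\cF$. Applying (S1) twice gives $\dimnuc\theta\leq\dimnuc\tilde\theta$ and $\dr\theta\leq\dr\tilde\theta$.
\end{proof}

\section{The local construction}\label{S2}

This section produces the finite dimensional approximations, one irreducible representation at a time. Here $A$ is any separable unital $C^*$-algebra.

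\begin{definition}
Let $\cF\subseteq A$ be finite and let $\epsilon>0$. A positive contraction $d\in A\otimes\cK$ is an \emph{$(\cF,\epsilon)$-patch} if there are a finite dimensional $C^*$-algebra $F$, a cpc map $\psi\colon A\to F$ and a cpc order zero map $\eta\colon F\to A\otimes\cK$ such that
\begin{equation}
\|(a\otimes1)d-\eta(\psi(a))\|\leq\epsilon,\quad a\in\cF.
\end{equation}
We call the patch \emph{unital} if $\psi$ can be chosen unital.
\end{definition}

\begin{lemma}\label{l:patch}
Let $\cF\subseteq A$ be finite and let $\epsilon>0$. Let $\pi\colon A\to\cB(H)$ be an irreducible representation, and let $L_0\subseteq H\otimes\ell^2$ be a non-zero finite dimensional subspace. Then there is an $(\cF,\epsilon)$-patch $d$ such that $(\pi\otimes\id)(d)$ fixes every vector of $L_0$. If $\pi(A)$ is quasidiagonal, then the patch can be chosen unital.
\end{lemma}

\begin{proof}
Put $D\coloneqq A\otimes\cK$ and $L\coloneqq H\otimes\ell^2$, and identify $a\in A$ with $a\otimes1\in\cM(D)$. Write $\bar\pi$ for the irreducible representation $\pi\otimes\id$ of $D$ on $L$, and for its extension to $\cM(D)$.

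The finite rank positive contractions on $L$ which fix $L_0$ pointwise form a convex set containing an approximate unit for the compact operators. So one of them, $k$, satisfies
\begin{equation}\label{e:k}
\|[\bar\pi(a),k]\|<\epsilon,\quad a\in\cF.
\end{equation}
If $\pi(A)$ is quasidiagonal, we can take $k$ to be a projection. To see this, apply (S4) to $\pi(A)\otimes1$ to get projections $p_n$, and let $P$ and $P_n$ be the projections onto $L_0$ and $p_nL_0$. Then $\|P_n-P\|\to0$, and $p_n-P_n$ is a projection orthogonal to $P$. So $k=p_n-P_n+P$ works for large $n$.

Let $Q$ be the projection onto the finite dimensional space $kL+\sum_{a\in\cF}\bar\pi(a)kL$, and let $M\coloneqq Q\cB(L)Q$. Consider the $C^*$-algebra and $^*$-homomorphism
\[
E\coloneqq\{c\in D:\bar\pi(c)Q=Q\bar\pi(c)\},\qquad r\colon E\to M,\quad r(c)\coloneqq\bar\pi(c)Q.
\]
By Kadison transitivity, each self-adjoint element of $M$ equals $\bar\pi(c)Q$ for some self-adjoint $c\in D$. Taking adjoints shows that $c\in E$. So $r$ is surjective.

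Let $(u_n)_n$ be an approximate unit of $\ker r$ which is quasicentral in $E$. The positive contraction $w\coloneqq(1-u_n)_n\in\cM(D)_{\seq}$ commutes with $E$. If $b\in D$ and $\bar\pi(b)Q=0$, then $b^*b\in\ker r$, so $wb^*bw=0$. Thus
\begin{equation}\label{e:excise}
bw=0\quad\text{for all $b\in D$ with }\bar\pi(b)Q=0.
\end{equation}
In particular, the cpc map $c\mapsto cw$ on $E$ descends to a cpc map
\[
\phi\colon M\to D_{\seq},\qquad\phi(r(c))=cw.
\]
It has order zero: if $r(c)r(c')=0$, then $cwc'w=cc'w^2=0$.

Fix a positive contraction $c\in E$ with $r(c)=k^2$. For $a\in\cF$, the choice of $Q$ gives $\bar\pi(a)k^2\in M$, say $\bar\pi(a)k^2=r(c_a)$. Then $\bar\pi(ac-c_a)Q=0$, so \eqref{e:excise} gives $acw=c_aw=\phi(\bar\pi(a)k^2)$. By \eqref{e:k},
\begin{equation}\label{e:patch}
\|acw-\phi(k\bar\pi(a)k)\|<\epsilon,\quad a\in\cF.
\end{equation}

Set $F\coloneqq\cB(kL)\subseteq M$ and $\psi(a)\coloneqq k\bar\pi(a)k\in F$. The map $\psi$ is cpc, and it is unital when $k$ is a projection. By (S1), $\phi|_F$ lifts to cpc order zero maps $\eta_n\colon F\to D$. The positive contractions $d_n\coloneqq c^{1/2}(1-u_n)c^{1/2}\in E$ represent $cw$. They satisfy $r(d_n)=k^2$, so $\bar\pi(d_n)$ fixes $L_0$ pointwise. By \eqref{e:patch}, for large $n$ the triple $(F,\psi,\eta_n)$ makes $d_n$ an $(\cF,\epsilon)$-patch.
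\end{proof}

\section{From local to global}\label{S3}

We now pass from irreducible representations to norm approximations of $\theta$. Exactness enters through the following well-known consequence of (S3).

\begin{lemma}\label{l:product}
Let $A$ and $R$ be unital $C^*$-algebras with $A$ exact. Then every ideal of $A\otimes R$ is an intersection of kernels of representations $\pi\otimes\tau$, with $\pi$ an irreducible representation of $A$ and $\tau$ a representation of $R$.
\end{lemma}

\begin{proof}
It is enough to treat the kernel of an irreducible representation $\Sigma$. Write $\Sigma(a\otimes y)=\rho(a)\tau(y)$ for commuting representations $\rho$ and $\tau$. Since $\rho(A)''$ is a factor, $\rho(a)\tau(y)=0$ only if $\rho(a)=0$ or $\tau(y)=0$. So $\ker\Sigma$ and $\ker(\rho\otimes\tau)$ contain the same elementary tensors, and they coincide by (S3). The latter kernel is unchanged if we replace $\rho$ by a direct sum of irreducible representations with the same kernel as $\rho$.
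\end{proof}

The next proof follows the pattern of \cite[Proposition~4.2]{KR} and \cite[Theorem~2.5]{GabeLift}.

\begin{lemma}\label{l:HB}
Let $\theta\colon A\to B$ be a unital nuclear $^*$-homomorphism with $A$ exact, and let $\Gamma$ be a set of completely positive maps $A\to A$. Suppose that for every irreducible representation $\pi\colon A\to\cB(H)$ and every finite rank projection $P\in\cB(H)$, some $\gamma\in\Gamma$ satisfies
\begin{equation}\label{e:local}
P\pi(\gamma(a))P=P\pi(a)P,\quad a\in A.
\end{equation}
Then $\theta$ lies in the point-norm closure of the maps
\begin{equation}\label{e:cone}
a\mapsto\sum_{i=1}^mb_i^*\theta(\gamma_i(a))b_i,\qquad m\in\mathbb N,\ \gamma_i\in\Gamma,\ b_i\in B.
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. The maps \eqref{e:cone} form a convex cone. So the Hahn--Banach theorem gives self-adjoint $a_1,\dots,a_l\in A$ and hermitian functionals $f_1,\dots,f_l\in B^*$ with
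\begin{equation}\label{e:separate}
\sum_jf_j(\theta(a_j))<0\leq\sum_jf_j\big(b^*\theta(\gamma(a_j))b\big),\quad\gamma\in\Gamma,\ b\in B.
\end{equation}
Let $(\sigma,\xi)$ be the GNS representation and cyclic vector of the sum of the positive and negative parts of all the $f_j$. There are then self-adjoint $y_j\in R\coloneqq\sigma(B)'$ such that $f_j=\langle\sigma(\cdot)y_j\xi,\xi\rangle$. By (S2), $\Pi(a\otimes y)\coloneqq\sigma(\theta(a))y$ defines a representation of $A\otimes R$. Put
\[
z\coloneqq\sum_ja_j\otimes y_j\qquad\text{and}\qquad z_\gamma\coloneqq\sum_j\gamma(a_j)\otimes y_j.
\]
In this notation \eqref{e:separate} reads
\[
\langle\Pi(z)\xi,\xi\rangle<0\leq\langle\Pi(z_\gamma)\sigma(b)\xi,\sigma(b)\xi\rangle,\quad\gamma\in\Gamma,\ b\in B.
\]
Since $\xi$ is cyclic, every $\Pi(z_\gamma)$ is positive, whereas $\Pi(z)$ is not.

By Lemma~\ref{l:product}, there is a representation $\pi\otimes\tau$, with $\pi$ irreducible, which vanishes on $\ker\Pi$ and for which $(\pi\otimes\tau)(z)$ is not positive. Hence the compression of $(\pi\otimes\tau)(z)$ by $P\otimes1$ fails to be positive for some finite rank projection $P$. For $\gamma$ as in \eqref{e:local}, this is also the compression of $(\pi\otimes\tau)(z_\gamma)$. But that operator is positive, because $\pi\otimes\tau$ factors through $\Pi$. This is a contradiction.
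\end{proof}

Applying this to patches gives the existence result we need.

\begin{proposition}\label{p:global}
Let $\theta\colon A\to B$ be as in Theorem~\ref{ThmB}, and assume $(\ast)$. Then $B_{\seq}\cap\theta(A)'$ contains a positive contraction $e$ and an isometry $v$ such that $ev=v$ and
\begin{equation}\label{e:onecolour}
\theta(a)e=\big(\eta_n(\psi_n(a))\big)_n,\quad a\in A,
\end{equation}
for some finite dimensional $C^*$-algebras $F_n$, cpc maps $\psi_n\colon A\to F_n$ and cpc order zero maps $\eta_n\colon F_n\to B$. If all quotients of $A$ are quasidiagonal, then the $\psi_n$ can be chosen unital.
\end{proposition}

\begin{proof}
Define a $^*$-homomorphism $\Theta\colon A\otimes\cK\to B$ by $\Theta(a\otimes e_{ij})\coloneqq\theta(a)s_is_j^*$. For $a\in A$ and $c=(c_{ij})\in A\otimes\cK$, it satisfies
\begin{equation}\label{e:Theta}
\Theta((a\otimes1)c)=\theta(a)\Theta(c)\qquad\text{and}\qquad s_0^*\Theta(c)s_0=\theta(c_{00}).
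\end{equation}

Fix a finite set $\cF\subseteq A$ containing $1$, and $0<\epsilon<1$. Choose a continuous function $g\colon[0,1]\to[0,1]$ which vanishes on $[0,1-\epsilon]$ and has $g(1)=1$. Let $\Gamma$ consist of the completely positive maps
\[
\gamma_d\colon A\to A,\qquad\gamma_d(a)\coloneqq\big(g(d)(a\otimes1)g(d)\big)_{00},
\]
where $d$ runs through the $(\cF,\epsilon)$-patches. If all quotients of $A$ are quasidiagonal, use only the unital patches. Given an irreducible representation $\pi$ on $H$ and a finite rank projection $P$, Lemma~\ref{l:patch} provides such a $d$ for which $(\pi\otimes\id)(d)$ fixes $PH\otimes\delta_0$ pointwise. Then $(\pi\otimes\id)(g(d))$ does so too, and therefore $\gamma_d$ satisfies \eqref{e:local}.

By Lemma~\ref{l:HB}, there are such patches $d_1,\dots,d_m$ and elements $b_1,\dots,b_m\in B$ for which $\sum_ib_i^*\theta(\gamma_{d_i}(\cdot))b_i$ is within $\epsilon$ of $\theta$ on $\cF$. Put
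\[
e'\coloneqq\sum_{i=1}^ms_i\Theta(d_i)s_i^*\qquad\text{and}\qquad v'\coloneqq\sum_{i=1}^ms_i\Theta(g(d_i))s_0b_i.
\]
Then $e'$ is a positive contraction, and $v'^*\theta(a)v'=\sum_ib_i^*\theta(\gamma_{d_i}(a))b_i$ by \eqref{e:Theta}. Since also $(1-t)g(t)^2\leq\epsilon g(t)^2$ on $[0,1]$, we obtain
\begin{equation}\label{e:v}
\|v'^*\theta(a)v'-\theta(a)\|\leq\epsilon\quad(a\in\cF),\qquad v'^*(1-e')v'\leq\epsilon v'^*v'.
\end{equation}
Taking $a=1$ shows that $\|v'\|^2\leq2$.

Let $(G_i,\alpha_i,\beta_i)$ witness that $d_i$ is a patch. Define $F\coloneqq\bigoplus_iG_i$, $\psi\coloneqq\bigoplus_i\alpha_i$ and $\eta(y_1,\dots,y_m)\coloneqq\sum_is_i\Theta(\beta_i(y_i))s_i^*$. The map $\psi$ is cpc, and it is unital in the quasidiagonal case. Because the $s_i$ have orthogonal ranges and commute with $\theta(A)$, the map $\eta$ is cpc order zero and
\begin{equation}\label{e:e}
\|\theta(a)e'-\eta(\psi(a))\|=\max_i\big\|\Theta\big((a\otimes1)d_i-\beta_i(\alpha_i(a))\big)\big\|\leq\epsilon,\quad a\in\cF.
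\end{equation}

Now carry this out for increasing finite sets $\cF_n$ with dense union in $A$, and for $\epsilon_n\to0$. The resulting elements $e'$ and $v'$ define a positive contraction $e\in B_{\seq}$ and an element $v\in B_{\seq}$. Equation \eqref{e:onecolour} follows from \eqref{e:e}. It shows that $\theta(a)e$ is self-adjoint whenever $a$ is, so $e$ commutes with $\theta(A)$. By \eqref{e:v}, we have $v^*\theta(a)v=\theta(a)$ for all $a\in A$, and $v^*(1-e)v=0$. So $v$ is an isometry and $ev=v$. Finally, $v$ commutes with $\theta(A)$, since
\[
(\theta(a)v-v\theta(a))^*(\theta(a)v-v\theta(a))=\theta(a^*a)-\theta(a^*a)-\theta(a^*a)+\theta(a^*a)=0.\qedhere
\]
\end{proof}

\section{Absorbing positive contractions}\label{S4}

We know nothing about the element $e$ of Proposition~\ref{p:global} outside the range of $v$. In this section we show that a sufficiently dense set of eigenvalues absorbs any such unknown summand. Throughout, $C$ is a unital $C^*$-algebra and $N\geq1$ is an integer.

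\begin{lemma}\label{l:rotate}
Let $x\in C$ be a positive contraction, and let $r_1,\dots,r_N\in C$ be isometries with orthogonal ranges such that $xr_k=\frac kNr_k$ for each $k$. Then there is a unitary $u\in C$ with
\[
\Big\|u^*xu-\sum_{k=1}^N\tfrac kNr_kr_k^*\Big\|\leq\frac1N.
\]
\end{lemma}

\begin{proof}
Index the coordinates of $\mathbb C^{N+1}$ by $0,\dots,N$, and put $\Delta(t)\coloneqq\diag(t,\frac1N,\frac2N,\dots,1)$ for $t\in[0,1]$. We first find a unitary $U\in C([0,1],M_{N+1})$ such that
\begin{equation}\label{e:path}
\|U(t)\Delta(0)U(t)^*-\Delta(t)\|\leq\tfrac1N,\quad t\in[0,1].
\end{equation}
Let $R_k(t)$ be the rotation in the coordinates $0$ and $k$ through an angle which is $0$ for $t\leq\frac{k-1}N$, is $\frac\pi2$ for $t\geq\frac kN$, and is affine in between. Set $U\coloneqq R_N\cdots R_1$.

Suppose that $t\in[\frac{k-1}N,\frac kN]$. Then $R_j(t)=1$ for $j>k$. For $j<k$, conjugating a diagonal matrix by $R_j(t)$ exchanges its entries in positions $0$ and $j$. So conjugation by $R_{k-1}(t)\cdots R_1(t)$ turns $\Delta(0)$ into
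\[
\tfrac1N\diag(k-1,\ 0,1,\dots,k-2,\ k,\dots,N).
\]
Outside positions $0$ and $k$, these entries are within $\frac1N$ of those of $\Delta(t)$, and $R_k(t)$ does not affect them. The remaining $2\times2$ blocks of $U(t)\Delta(0)U(t)^*$ and of $\Delta(t)$ both lie between $\frac{k-1}N1_2$ and $\frac kN1_2$. This proves \eqref{e:path}.

Let $q\coloneqq1-\sum_{k=1}^Nr_kr_k^*$ and $z\coloneqq qxq$, so that $x=z+\sum_k\frac kNr_kr_k^*$. The elements $c_0\coloneqq q$ and $c_k\coloneqq r_kq$, for $1\leq k\leq N$, satisfy $c_j^*c_k=\delta_{jk}q$. Using functional calculus in $qCq$, we therefore obtain a $^*$-homomorphism
\[
\rho\colon C([0,1],M_{N+1})\to C,\qquad\rho(f\otimes e_{jk})\coloneqq c_jf(z)c_k^*.
\]
The element $y\coloneqq\sum_k\frac kNr_k(1-q)r_k^*$ is orthogonal to $\rho(1)$. Regarding $\Delta(0)$ as a constant function, we have
\[
x=\rho(\Delta)+y\qquad\text{and}\qquad\sum_{k=1}^N\tfrac kNr_kr_k^*=\rho(\Delta(0))+y.
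\]
By \eqref{e:path}, the unitary $u\coloneqq\rho(U)+1-\rho(1)$ is as required.
\end{proof}

Call a positive contraction $x\in C$ \emph{$N$-spread} if there are isometries $r_0,\dots,r_N\in C$ with orthogonal ranges such that $xr_k=\frac kNr_k$ for $0\leq k\leq N$.

\begin{corollary}\label{c:spread}
If $x,x'\in C$ are $N$-spread, then there is an isometry $w\in C$ with $\|wxw^*-x'\|\leq2/N$.
\end{corollary}

\begin{proof}
Let $(r_k)_{k=0}^N$ and $(r_k')_{k=0}^N$ be the isometries for $x$ and $x'$, and let $u$ and $u'$ be the unitaries given by Lemma~\ref{l:rotate}. The element
\[
t\coloneqq\sum_{k=1}^Nr_k'r_k^*+r_0'\Big(1-\sum_{k=1}^Nr_kr_k^*\Big)
\]
is an isometry with $tr_k=r_k'$ for $1\leq k\leq N$. Take $w\coloneqq u'tu^*$.
\end{proof}

\section{Nuclear dimension and decomposition rank}\label{S5}

It remains to combine Proposition~\ref{p:global} with Corollary~\ref{c:spread}.

\begin{proof}[Proof of Theorem~\ref{ThmB}]
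By Lemma~\ref{l:reduction} we may assume $(\ast)$. Let $C\coloneqq B_{\seq}\cap\theta(A)'$, and take $e,v\in C$ and $(F_n,\psi_n,\eta_n)_n$ from Proposition~\ref{p:global}. Fix $N\geq1$, and define positive contractions in $C$ by
\[
x\coloneqq\sum_{k=0}^N\tfrac kNs_kes_k^*\qquad\text{and}\qquad h\coloneqq\sum_{k=0}^N\tfrac kNs_ks_k^*.
\]
For $0\leq k\leq N$ we have
\[
xs_kv=\tfrac kNs_kv,\qquad hs_k=\tfrac kNs_k,\qquad(1-h)s_{N-k}=\tfrac kNs_{N-k}.
\]
So $x$, $h$ and $1-h$ are all $N$-spread. Corollary~\ref{c:spread} gives isometries $w_0,w_1\in C$ which conjugate $x$ to within $2/N$ of $h$ and of $1-h$ respectively. Hence
\begin{equation}\label{e:partition}
\|w_0xw_0^*+w_1xw_1^*-1\|\leq4/N.
\end{equation}

Each $w_j$ is represented by a sequence $(w_{j,n})_n$ of isometries in $B$: given any representing sequence $(b_n)_n$, replace $b_n$ by $b_n(b_n^*b_n)^{-1/2}$ for large $n$ and by $1$ otherwise. For $j=0,1$, define cpc order zero maps
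\[
\eta_n^{(j)}\colon F_n\to B,\qquad\eta_n^{(j)}(y)\coloneqq w_{j,n}\Big(\sum_{k=0}^N\tfrac kNs_k\eta_n(y)s_k^*\Big)w_{j,n}^*.
\]
The $s_k$ and $w_j$ commute with $\theta(A)$, so \eqref{e:onecolour} shows that $(\eta_n^{(j)}(\psi_n(a)))_n$ represents $\theta(a)w_jxw_j^*$. By \eqref{e:partition},
\begin{equation}\label{e:final}
\limsup_{n\to\infty}\big\|\eta_n^{(0)}(\psi_n(a))+\eta_n^{(1)}(\psi_n(a))-\theta(a)\big\|\leq\frac{4\|a\|}N,\quad a\in A.
\end{equation}
Since $N$ is arbitrary, the factorisations
\[
A\xrightarrow{\ \psi_n\oplus\psi_n\ }F_n\oplus F_n\xrightarrow{\ \eta_n^{(0)}+\eta_n^{(1)}\ }B
\]
show that $\dimnuc\theta\leq1$.

If all quotients of $A$ are quasidiagonal, choose the $\psi_n$ unital. We finish with the usual rescaling (compare \cite[Lemma~1.9]{BGSW}). The upward map is completely positive, so it attains its norm at the unit $\psi_n(1)\oplus\psi_n(1)$. By \eqref{e:final} with $a=1$, this norm is at most $1+5/N$ for large $n$. Dividing the upward map by $1+5/N$ makes it contractive, and adds at most $5\|a\|/N$ to the error in \eqref{e:final}. Thus $\dr\theta\leq1$.
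\end{proof}

The statement for algebras follows as in \cite{BGSW}.

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The map $\id_A$ is nuclear, and it is $\Oinf$-stable because $A\cong A\otimes\Oinf$ \cite[Proposition~3.19]{GabeO2}. So Theorem~\ref{ThmB} gives both upper bounds.

If $\dimnuc A=0$, then $A$ is AF \cite[Remarks~2.2(iii)]{WZ}, and so contains a non-zero projection $p$. But then $p\otimes1$ is an infinite projection in the AF algebra $A\otimes\Oinf$, which is impossible. Hence $\dr A\geq\dimnuc A\geq1$.

Finally, finite decomposition rank passes to quotients and implies quasidiagonality \cite[(3.3) and Proposition~5.1]{KW}. So $\dr A=\infty$ if some quotient of $A$ is not quasidiagonal.
\end{proof}

\end{document}
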